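\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prBPP}{\mathsf{prBPP}}
\newcommand{\prP}{\mathsf{prP}}
\newcommand{\IP}{\mathrm{StabIP}}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\per}{per}

\title{Promise-BPP Completeness for Stable Polynomials via Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that approximating the inner product of two real stable polynomials, given by circuits for their coefficients, is complete for promise-BPP. For polynomials of degree $d$, this holds for the approximation factor $\exp(d^{1-\delta})$ with any fixed $\delta\in(0,1)$. Hence a deterministic polynomial-time algorithm achieves such a factor if and only if all of promise-BPP can be derandomized, and in that case there is a deterministic FPTAS. For comparison, capacity gives the factor $e^d$, and a recent randomized algorithm of Chen and Liu gives $1+\eta$.

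The same completeness holds for the probability that a strongly Rayleigh set meets each part of a partition exactly once, which is the quantity bounded by Gurvits and Leake in connection with metric TSP. We also prove, with no complexity assumption, that polynomially many deterministic coefficient queries cannot achieve the factor $\exp(d/\log^2 d)$.

These results come from a \emph{planting} theorem. Any bounded function on $\{0,1\}^n$ can be added, with amplitude $n^{-3/4}/2$, to $2^n$ coefficients of an elementary symmetric polynomial without destroying stability. Its proof rests on a capacity lower bound for real numbers of either sign. We do not prove hardness for the permanent itself.
\end{abstract}

\tableofcontents

\section{Introduction}

Linial, Samorodnitsky and Wigderson \cite{LSW} showed that matrix scaling approximates the permanent of a non-negative $n\times n$ matrix within $e^n$ in deterministic polynomial time. Gurvits \cite{Gur06} recast scaling as the computation of the \emph{capacity} of a polynomial, and found that the analysis needs only one property of that polynomial, namely real stability. Many bounds for permanents have since been extended to all stable polynomials. Gurvits and Leake \cite{GL21} made this transfer into a method, productization, and used it to bound probabilities of the kind that appear in the analysis of metric TSP \cite{KKO}.

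A general problem in this area is to approximate the inner product
\[
 \langle p,q\rangle=\sum_S p_Sq_S
\]
of two multiaffine stable polynomials with non-negative coefficients. Permanents and mixed discriminants are special cases. For homogeneous polynomials of degree $d$ that can be evaluated, Anari and Oveis Gharan \cite{AO} obtained the factor $e^d$ from a capacity relaxation; see also \cite{SV,AGV}.

Randomized algorithms do far better. Jerrum, Sinclair and Vigoda \cite{JSV} gave a fully polynomial randomized approximation scheme (FPRAS) for the permanent. In 2026 an FPRAS was found for the common bases of two matroids \cite{OAI,CL}, and the algorithm of Chen and Liu \cite{CL} covers $\langle p,q\rangle$ given only access to the coefficients. On the deterministic side, the factor for the permanent has recently dropped to $(1+\eta)^n$ \cite{DJ} and to $e^{o(n)}$ \cite{KLM}. It is natural to ask how far this can go:
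\[
 \text{Is stability enough for a \emph{deterministic} approximation scheme?}
\]

We answer this question in the model of Chen and Liu. Stability is enough if and only if every polynomial-time randomized algorithm for a promise problem can be derandomized (Corollary \ref{cor:main-equiv}). The same is true for the much weaker factor $\exp(d^{0.99})$. The difficulty lies in the pairing: in our hard instances $q$ is a product of linear forms, and $p$ has a deterministic approximation scheme at every non-negative point.

Obstructions to deterministic counting have long been known for general matroids, where Azar, Broder and Frieze \cite{ABF} proved oracle lower bounds. Such arguments hide information in the set of bases, and we borrow the general idea. They do not apply to stable polynomials, which are much more rigid. Even the Fano matroid is not the support of one \cite{Bra}. What we need is a stable polynomial that carries an arbitrary Boolean function, on enough coefficients and with enough amplitude for an inner product to detect it.

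The elementary symmetric polynomial $e_n$ in $2n$ variables $x_1,y_1,\ldots,x_n,y_n$ turns out to have this room. We show that
\[
 e_n(x,y)+\frac{1}{2n^{3/4}}\sum_{T\subseteq[n]}c(T)\prod_{i\in T}x_i\prod_{i\notin T}y_i
\]
is stable for every function $c$ with values in $[-1,1]$ (Theorem \ref{thm:main-plant}). Pairing this polynomial with $\prod_i(x_i+y_i)$ reads off the average of $c$.

Stable perturbations of elementary symmetric polynomials were studied by Amini and Br\"and\'en \cite{AB}, who used them to construct non-representable hyperbolic matroids. Raghavendra, Ryder, Srivastava and Weitz \cite{RRSW} used perturbations with exponentially small coefficients to bound the size of spectrahedral representations. We follow these papers in comparing a perturbation with the base polynomial along lines, and we use a refined Laguerre--Tur\'an inequality as in \cite{AB}. The new step is to combine that inequality with Gurvits' capacity bound. This raises the admissible amplitude from about $2^{-n/2}$ to an inverse polynomial (Remark \ref{rem:l2}), which is what a polynomial-time reduction requires.

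Our results do not settle the deterministic complexity of the permanent or of the mixed discriminant. They also do not cover polynomials that can be evaluated \emph{exactly} in polynomial time. Section \ref{sec:other} discusses these limits.

\section{Main Results}

A \emph{stable pair} of degree $d$ consists of two multiaffine real stable polynomials, homogeneous of degree $d$, whose non-negative integer coefficients are computed by given Boolean circuits. The problem $\IP_\delta$ is to distinguish $\langle p,q\rangle\le\tau$ from $\langle p,q\rangle\ge\exp(d^{1-\delta})\tau$. Full definitions are in Section \ref{sec:notation}.

\begin{theorem}[= Theorem \ref{thm:complete} and Corollary \ref{cor:eval}, Completeness]\label{thm:main}
For every fixed $\delta\in(0,1)$, the problem $\IP_\delta$ is $\prBPP$-complete under deterministic polynomial-time many-one reductions. In the hard instances $q=\prod_{i=1}^d(x_i+y_i)$, and $p$ can be evaluated within relative error $\eta$ at any non-negative rational point, in deterministic time polynomial in the input size and $1/\eta$.
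\end{theorem}

\noindent
Deterministic approximation is therefore all or nothing over a wide range of factors.

\begin{corollary}[= Corollary \ref{cor:equiv}, Derandomization]\label{cor:main-equiv}
The following are equivalent.
\begin{enumerate}
\item $\prBPP=\prP$.
\item The inner product of a stable pair has a deterministic FPTAS.
\item For some $\delta\in(0,1)$, the inner product of a stable pair of degree $d$ can be approximated within $\exp(d^{1-\delta})$ in deterministic polynomial time.
\end{enumerate}
\end{corollary}

\noindent
By \cite{IKW}, each of these statements implies $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$.

Next, let $X$ be a strongly Rayleigh random set, let $S_1,\ldots,S_d$ partition the ground set, and put $A_i=|X\cap S_i|$. When every $A_i$ has mean $1$, the bound of \cite{GL21} places $\mathbb{P}[\forall i:A_i=1]$ between $e^{-d}$ and $1$. Locating it much more precisely is complete.

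\begin{theorem}[= Corollary \ref{cor:SR}, Strongly Rayleigh probabilities]
Fix $\delta\in(0,1)$. For a strongly Rayleigh distribution on $d$-element sets given by a circuit for its weights, the problem of distinguishing
\[
 \mathbb{P}[\forall i:A_i=1]\le\tau\qquad\text{from}\qquad\mathbb{P}[\forall i:A_i=1]\ge\exp(d^{1-\delta})\,\tau
\]
is $\prBPP$-complete. It remains so when $|S_i|=2$ and $\mathbb{E}[A_i]=1$ for all $i$.
\end{theorem}

\noindent
When the coefficients come from an oracle, the separation between randomized and deterministic algorithms needs no assumption.

\begin{theorem}[= Theorem \ref{thm:query}, Query lower bound]
Let $n\ge2$ divide $d$. Suppose that a deterministic algorithm approximates $\langle p,\prod_{i=1}^d(x_i+y_i)\rangle$ within $\Gamma$, using at most $2^{n-1}$ coefficient queries, for every multiaffine stable form $p$ of degree $d$ with non-negative coefficients. Then
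\[
 \Gamma\ge\exp\left(\frac{d}{16\,n^{7/4}}\right).
\]
\end{theorem}

\noindent
So polynomially many queries leave a factor $\exp(\Omega(d/\log^{7/4}d))$, and a constant factor takes $\exp(\Omega(d^{4/7}))$ queries. All of the above follows from one statement about polynomials.

\begin{theorem}[= Theorem \ref{thm:plant}, Planting]\label{thm:main-plant}
Let $n\ge2$ and $0\le\epsilon\le n^{-3/4}/2$. For every function $c:2^{[n]}\to[-1,1]$, the polynomial
\[
 e_n(x,y)+\epsilon\sum_{T\subseteq[n]}c(T)\,x^Ty^{[n]\setminus T}
\]
is real stable.
\end{theorem}

\noindent
Some polynomial loss is necessary. For even $n$, the conclusion forces $\epsilon=O(n^{-1/2})$ (Proposition \ref{prop:upper}).

\section{Roadmap}

The sections are organized as follows.
\begin{itemize}
\item Section \ref{sec:prelim}: Definitions, and the known results that we use.
\item Section \ref{sec:cap}: The capacity bound for real numbers of either sign.
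\item Section \ref{sec:plant}: The planting theorem, and a limit on its amplitude.
\item Section \ref{sec:complete}: Completeness of the inner product problem.
\item Section \ref{sec:SR}: The strongly Rayleigh probabilities of Gurvits and Leake.
\item Section \ref{sec:algos}: Evaluation of the hard polynomials, and lower bounds for deterministic algorithms.
\item Section \ref{sec:other}: Larger and smaller classes of polynomials.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}

A \emph{form} is a homogeneous polynomial. We write $z^S=\prod_{i\in S}z_i$, and $\one$ for the all-ones vector. A polynomial is \emph{multiaffine} if it equals $\sum_Sp_Sz^S$ for some coefficients $p_S$. The elementary symmetric polynomials are $e_k(z)=\sum_{|S|=k}z^S$. For $x,y\in\R^n$ we write $e_k(x,y)$ for $e_k$ of all $2n$ coordinates. For $T\subseteq[n]$ we put $\bar T=[n]\setminus T$, and we call the $2^n$ monomials $x^Ty^{\bar T}$ the \emph{transversals}.

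\begin{definition}
A real polynomial is \emph{real stable}, or just \emph{stable}, if it has no zero whose coordinates all have positive imaginary part. A distribution on subsets is \emph{strongly Rayleigh} if its generating polynomial is stable.
\end{definition}

\begin{definition}
A real form $f$ is \emph{hyperbolic} in direction $v$ if $f(v)\ne0$ and $t\mapsto f(z+tv)$ has only real roots for every real $z$.
\end{definition}

\begin{definition}
A \emph{coefficient circuit} for a multiaffine polynomial $p$ with non-negative integer coefficients is a Boolean circuit that maps the indicator vector of $S$ to $p_S$ in binary. It comes with one set $S$ for which $p_S>0$. A \emph{stable pair} of degree $d\ge1$ consists of coefficient circuits for two stable forms $p,q$ of degree $d$ in the same variables.
\end{definition}

\noindent
For example, let $A$ be a non-negative integer matrix with no zero row. Then $p=\prod_i\sum_jA_{ij}z_{ij}$ and $q=\prod_j\sum_iz_{ij}$ form a stable pair with $\langle p,q\rangle=\per(A)$.

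\begin{definition}
An instance of $\IP_\delta$ is a stable pair of degree $d$ together with a rational $\tau>0$. It is a yes-instance if $\langle p,q\rangle\ge\exp(d^{1-\delta})\tau$, and a no-instance if $\langle p,q\rangle\le\tau$.
\end{definition}

\noindent
We say that $\hat Z$ \emph{approximates $Z$ within $\Gamma$} if $Z/\Gamma\le\hat Z\le\Gamma Z$. An FPTAS is a deterministic algorithm that achieves $\Gamma=1+\eta$ in time polynomial in the input size and $1/\eta$. The classes $\prBPP$ and $\prP$ consist of the promise problems solvable in polynomial time by bounded-error randomized algorithms and by deterministic algorithms, respectively. For a Boolean circuit $C$ with one output, $\acc(C)$ is the fraction of inputs that it accepts.

\subsection{Basic Results}

\begin{proposition}[G\aa rding \cite{Gar}]\label{prop:garding}
Let $f$ be hyperbolic in direction $v$ with $f(v)>0$, and let $K$ be the connected component of $\{f\ne0\}$ that contains $v$. Then $K$ is a convex cone, $f$ is hyperbolic in every direction of $K$, and $\log f$ is concave on $K$.
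\end{proposition}

\begin{corollary}\label{cor:garding}
A non-zero form $f$ with non-negative coefficients is stable if and only if it is hyperbolic in direction $\one$. In that case it is log-concave on the open positive orthant.
\end{corollary}
\begin{proof}
If $f$ is stable, then $f(z+t\one)$ has no root in the upper half-plane. It has real coefficients, so all its roots are real. Conversely, let $f$ be hyperbolic in direction $\one$. Since $f$ is positive on the open orthant, the orthant lies in $K$. So $f(u+iv)\ne0$ for all real $u$ and all positive $v$, and $\log f$ is concave on the orthant.
\end{proof}

\begin{proposition}[see \cite{Vad}]\label{prop:capp}
Given a Boolean circuit $C$, distinguishing $\acc(C)\ge2/3$ from $\acc(C)\le1/3$ is $\prBPP$-complete under deterministic polynomial-time many-one reductions.
\end{proposition}

\begin{theorem}[Chen and Liu {\cite[Section 1.1]{CL}}]\label{thm:CL}
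Let $\mu,\nu:2^U\to\R_{\ge0}$ be given by value oracles, and suppose that their generating polynomials are log-concave on the open positive orthant. Suppose that we are given one set in each support, and a bound $R$ on the ratio of any two non-zero values of $\mu$ and of any two non-zero values of $\nu$. Then $\sum_S\mu(S)\nu(U\setminus S)$ has an FPRAS, whose cost for relative error $\eta$ is polynomial in $|U|$, $\log R$ and $1/\eta$.
\end{theorem}

\begin{corollary}\label{cor:fpras}
The inner product of a stable pair has an FPRAS.
\end{corollary}
\begin{proof}
Let $U$ index the variables, and take $\mu(S)=p_S$ and $\nu(S)=q_{U\setminus S}$. The generating polynomial of $\nu$ is the form $z^Uq(1/z)$. It is stable, because inversion exchanges the two half-planes and $q$ is real. Both polynomials are log-concave by Corollary \ref{cor:garding}, and $\log_2R$ can be taken to be the output length of the circuits.
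\end{proof}

\noindent
Theorem \ref{thm:CL} is used only for membership in $\prBPP$. None of our lower bounds depends on it.

\section{Capacity Bound for Real Numbers of Either Sign}\label{sec:cap}

Capacity bounds a single coefficient of a polynomial from below when the coefficients are non-negative. For $\prod_j(1+tz_j)$ with real $z_j$ of both signs, a single coefficient can vanish. In this section we bound a quadratic expression in three consecutive coefficients instead.

The first lemma refines the Laguerre--Tur\'an inequality in the manner of Amini and Br\"and\'en \cite{AB}. We claim no novelty for it, and include a proof for completeness.

\begin{lemma}\label{lem:sos}
For $z\in\R^m$ and $1\le k\le m$,
\[
 k\,e_k(z)^2-(k+1)\,e_{k-1}(z)e_{k+1}(z)\ \ge\ e_k(z_1^2,\ldots,z_m^2).
\]
\end{lemma}
\begin{proof}
We prove the identity
\begin{equation}\label{eq:sos}
 k\,e_k^2-(k+1)\,e_{k-1}e_{k+1}=\sum_{r=1}^k\binom kr^{-1}\sum_{|R|=r}\Bigg(\sum_{S\supseteq R,\ |S|=k}z^S\Bigg)^2.
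\end{equation}
The lemma follows by keeping only the term $r=k$.

Every monomial on either side has the form $(z^A)^2z^B$, where $A$ and $B$ are disjoint, $|A|=k-j$ and $|B|=2j$. This monomial equals $z^Sz^{S'}$ for exactly $\binom{2j}{j}$ ordered pairs of $k$-sets, and each such pair has $S\cap S'=A$. Its coefficient in $e_{k-1}e_{k+1}$ is $\binom{2j}{j-1}=\binom{2j}{j}\frac{j}{j+1}$. So its coefficient on the left of \eqref{eq:sos} is
\[
 \binom{2j}{j}\left(\frac{k+1}{j+1}-1\right).
\]
Its coefficient on the right is $\binom{2j}{j}\sum_{r=1}^{k-j}\binom{k-j}{r}\binom kr^{-1}$. The beta integral $\binom kr^{-1}=(k+1)\int_0^1u^r(1-u)^{k-r}\,du$ and the binomial theorem give
\[
 \sum_{r=0}^{k-j}\binom{k-j}{r}\binom kr^{-1}=(k+1)\int_0^1(1-u)^j\,du=\frac{k+1}{j+1}.
\]
The term $r=0$ equals $1$, so the two coefficients agree.
\end{proof}

\noindent
The right side of Lemma \ref{lem:sos} is a coefficient of a polynomial with non-negative coefficients, so capacity applies to it. We need the following case of a bound of Gurvits \cite{Gur09}.

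\begin{lemma}\label{lem:cap}
For positive $w_1,\ldots,w_{2n}$,
\[
 e_n(w)\ \ge\ \frac{1}{2\sqrt n}\ \inf_{t>0}\frac{\prod_{j=1}^{2n}(1+tw_j)}{t^n}.
\]
\end{lemma}
\begin{proof}
By Newton's inequalities, the positive sequence $a_j=e_j(w)/\binom{2n}{j}$ is log-concave. With $t=a_n/a_{n+1}$ we therefore have $a_jt^{j-n}\le a_n$ for all $j$. Hence
\[
 \frac{\prod_j(1+tw_j)}{t^n}=\sum_{j=0}^{2n}\binom{2n}{j}a_jt^{j-n}\le4^na_n\le2\sqrt n\,e_n(w),
\]
where the last step uses $\binom{2n}{n}\ge4^n/(2\sqrt n)$.
\end{proof}

\begin{theorem}\label{thm:signed}
For all $x,y\in\R^n$,
\[
 n\,e_n(x,y)^2-(n+1)\,e_{n-1}(x,y)\,e_{n+1}(x,y)\ \ge\ \frac1{2\sqrt n}\prod_{i=1}^n(|x_i|+|y_i|)^2.
\]
In particular, if $e_{n-1}(x,y)=0$, then
\[
 |e_n(x,y)|\ \ge\ \frac{1}{\sqrt2\,n^{3/4}}\prod_{i=1}^n(|x_i|+|y_i|).
\]
\end{theorem}
\begin{proof}
By continuity we may assume that no coordinate is zero. For every $t>0$,
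\[
 (1+tx_i^2)(1+ty_i^2)-t(|x_i|+|y_i|)^2=(1-t|x_iy_i|)^2\ge0.
\]
So when $w$ lists the squares of the $2n$ coordinates, the infimum in Lemma \ref{lem:cap} is at least $\prod_i(|x_i|+|y_i|)^2$. Now apply Lemma \ref{lem:sos} with $m=2n$ and $k=n$.
\end{proof}

\section{Planting in Real Stable Polynomials}\label{sec:plant}

A perturbation cannot be smaller than $e_k$ at every real point unless it vanishes wherever $e_k$ does. The next lemma shows that it is enough to compare the two where $e_{k-1}$ vanishes.

\begin{lemma}\label{lem:perturb}
Let $2\le k\le m$, and let $g$ be a real form of degree $k$ in $m$ variables. Suppose that $f=e_k+g$ is non-zero and has non-negative coefficients, and that
\[
 |g(z)|\le|e_k(z)|\qquad\text{for every $z\in\R^m$ with }e_{k-1}(z)=0.
\]
Then $f$ is real stable.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:garding}, it suffices to show that $f(z+t\one)$ is real-rooted for every real $z$. Suppose first that $z$ has distinct coordinates, and put $P(t)=e_k(z+t\one)$. Then
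\[
 P(t)=\frac1{(m-k)!}\,\frac{d^{m-k}}{dt^{m-k}}\prod_{i=1}^m(t+z_i)\qquad\text{and}\qquad P'(t)=(m-k+1)\,e_{k-1}(z+t\one).
\]
By Rolle's theorem $P$ has $k$ simple real roots. So it has critical points $t_1<\cdots<t_{k-1}$, and $(-1)^{k-j}P(t_j)>0$ for each $j$.

Fix $0\le\lambda<1$ and let $Q(t)=P(t)+\lambda g(z+t\one)$. Since $e_{k-1}(z+t_j\one)=0$, the hypothesis gives $(-1)^{k-j}Q(t_j)>0$. The coefficient of $t^k$ in $Q$ is $(1-\lambda)e_k(\one)+\lambda f(\one)$, which is positive. Thus $Q$ alternates in sign along $-\infty,t_1,\ldots,t_{k-1},+\infty$, and it has $k$ real roots.

Finally let $\lambda\to1$, and let $z$ approach an arbitrary real point. The leading coefficient tends to $f(\one)>0$, so the roots converge, and the limit is real-rooted.
\end{proof}

\begin{definition}
For $c:2^{[n]}\to\R$ and $\epsilon\ge0$, the \emph{planted polynomial} is
\[
 f_{c,\epsilon}(x,y)=e_n(x,y)+\epsilon\sum_{T\subseteq[n]}c(T)\,x^Ty^{\bar T}.
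\]
\end{definition}

\begin{theorem}\label{thm:plant}
If $n\ge2$, $0\le\epsilon\le n^{-3/4}/2$ and $|c(T)|\le1$ for all $T$, then $f_{c,\epsilon}$ is real stable.
\end{theorem}
\begin{proof}
Let $g=f_{c,\epsilon}-e_n$. Every multiaffine monomial of degree $n$ has coefficient at least $1-\epsilon>0$ in $f_{c,\epsilon}$. For all real $x,y$,
\[
 |g(x,y)|\le\epsilon\sum_T|x^Ty^{\bar T}|=\epsilon\prod_{i=1}^n(|x_i|+|y_i|).
\]
By Theorem \ref{thm:signed}, this is at most $|e_n(x,y)|$ whenever $e_{n-1}(x,y)=0$. So Lemma \ref{lem:perturb} applies.
\end{proof}

\noindent
The monomials of $\prod_i(x_i+y_i)$ are exactly the transversals. This gives the identity behind all our applications:
\begin{equation}\label{eq:read}
 \Big\langle f_{c,\epsilon},\ \prod_{i=1}^n(x_i+y_i)\Big\rangle=2^n\big(1+\epsilon\,\mathbb{E}[c(T)]\big),
\end{equation}
where $T$ is a uniformly random subset of $[n]$.

\begin{remark}\label{rem:l2}
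Lemmas \ref{lem:sos} and \ref{lem:perturb} with the Cauchy--Schwarz inequality show that $e_n+g$ is stable for every multiaffine form $g$ of degree $n$ whose coefficient vector has Euclidean norm at most $n^{-1/2}$. For $c$ with values $\pm1$, this allows only $\epsilon=n^{-1/2}2^{-n/2}$. The exponential gain in Theorem \ref{thm:plant} comes from the capacity bound.
\end{remark}

\begin{proposition}\label{prop:upper}
Let $n$ be even, $0\le\epsilon\le1$ and $c\equiv-1$. If $f_{c,\epsilon}$ is stable, then $\epsilon\le2^{-n}\binom{n}{n/2}$.
\end{proposition}
\begin{proof}
Let $z$ be the point with $x_i=y_i=1$ for $i\le n/2$ and $x_i=y_i=-1$ for $i>n/2$. The polynomial $\phi(t)=f_{c,\epsilon}(z+t\one)$ is real-rooted, with leading coefficient $\binom{2n}{n}-\epsilon2^n>0$. It is even, because $n$ is even and $-z$ is obtained from $z$ by permuting the pairs. Hence $(-1)^{n/2}\phi(0)\ge0$. Now $e_n(z)$ is the coefficient of $s^n$ in $(1-s^2)^n$, and so
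\[
 (-1)^{n/2}\phi(0)=\binom{n}{n/2}-\epsilon2^n.\qedhere
\]
\end{proof}

\section{Completeness for Promise-BPP}\label{sec:complete}

We plant a circuit, and then multiply disjoint copies to widen the gap. Fix $\delta\in(0,1)$ and an integer $r\ge1/\delta$. Let $C$ be a Boolean circuit with $n$ inputs, viewed as a function on subsets of $[n]$. Adding unused inputs if necessary, we assume that $n\ge3$. Put
\begin{equation}\label{eq:params}
 m=(42n^2)^r,\qquad d=mn,\qquad\text{so that}\qquad\frac{m}{14n}=\frac{d}{14n^2}\ge3d^{1-\delta}.
\end{equation}
The inequality holds because $d^\delta\ge m^{1/r}=42n^2$. Take $m$ disjoint blocks $(x^{(j)},y^{(j)})$ of $2n$ variables each, and define
\begin{equation}\label{eq:instance}
 p_C=\prod_{j=1}^m\Big(2n\,e_n(x^{(j)},y^{(j)})+\sum_{T:\,C(T)=1}(x^{(j)})^T(y^{(j)})^{\bar T}\Big),\qquad
 q=\prod_{j=1}^m\prod_{i=1}^n\big(x^{(j)}_i+y^{(j)}_i\big).
\end{equation}

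\begin{proposition}\label{prop:reduction}
The polynomials $p_C$ and $q$ form a stable pair of degree $d$, which can be constructed from $C$ in deterministic polynomial time. Moreover $\langle p_C,q\rangle=Z(\acc(C))$, where $Z(a)=2^d(2n+a)^m$, and
\[
 Z(2/3)\ge\exp(3d^{1-\delta})\,Z(1/3).
\]
\end{proposition}
\begin{proof}
Each factor of $p_C$ is $2n\cdot f_{C,1/(2n)}$, which is stable by Theorem \ref{thm:plant}. Products of stable polynomials are stable. The blocks are disjoint, so $p_C$ and $q$ are multiaffine.

A coefficient of $p_C$ is a product of $m$ numbers in $\{0,2n,2n+1\}$. Each number is found by inspecting one block and evaluating $C$ at most once. A coefficient of $q$ is $1$ if the monomial takes one variable from each pair, and $0$ otherwise. So both polynomials have coefficient circuits of polynomial size. The product of all $x$-variables lies in both supports.

The inner product factors over the blocks, and \eqref{eq:read} gives its value. Finally, by \eqref{eq:params},
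\[
 \log\frac{Z(2/3)}{Z(1/3)}=m\log\Big(1+\frac1{6n+1}\Big)\ge\frac{m}{6n+2}\ge\frac m{14n}\ge3d^{1-\delta}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:complete}
For every fixed $\delta\in(0,1)$, the problem $\IP_\delta$ is $\prBPP$-complete under deterministic polynomial-time many-one reductions.
\end{theorem}
\begin{proof}
The gap $\exp(d^{1-\delta})$ is at least $e$, so the problem lies in $\prBPP$ by Corollary \ref{cor:fpras}. The function $Z$ is increasing. So by Proposition \ref{prop:reduction}, the map $C\mapsto(p_C,q,Z(1/3))$ is a reduction from the problem of Proposition \ref{prop:capp}.
\end{proof}

\begin{corollary}\label{cor:equiv}
The three statements of Corollary \ref{cor:main-equiv} are equivalent.
\end{corollary}
\begin{proof}
$(1)\implies(2)$. Consider the problem of distinguishing $\langle p,q\rangle\ge(1+1/k)\tau$ (yes) from $\langle p,q\rangle\le\tau$ (no), where $k\ge1$ is given in unary. It lies in $\prBPP$ by Corollary \ref{cor:fpras}, so it has a deterministic polynomial-time algorithm. The inner product is an integer in $[0,2^s]$, with $s$ polynomial in the input size. Run the algorithm on $\tau_j=(1+1/k)^j/2$ for $j=0,1,\ldots$ until it first answers no. This happens for some $j=O(ks)$. If $j=0$, then $\langle p,q\rangle<1$, so the inner product is zero. Otherwise $\tau_{j-1}<\langle p,q\rangle<\tau_{j+1}$, and $\tau_j$ approximates it within $1+1/k$.

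$(2)\implies(3)$. Take $\eta=1$.

$(3)\implies(1)$. Given $C$, compute an approximation $\hat Z$ of $\langle p_C,q\rangle$ within $\exp(d^{1-\delta})$. By Proposition \ref{prop:reduction}, we have $\hat Z^2>Z(1/3)Z(2/3)$ if $\acc(C)\ge2/3$, and $\hat Z^2<Z(1/3)Z(2/3)$ if $\acc(C)\le1/3$. This solves the problem of Proposition \ref{prop:capp}.
\end{proof}

\section{Application to Strongly Rayleigh Probabilities}\label{sec:SR}

Let $p$ be a stable form of degree $d$ given by a coefficient circuit, and let $X$ be the random set with $\mathbb{P}[X=S]=p_S/p(\one)$. Let $S_1,\ldots,S_d$ partition the variables into non-empty parts, and put $A_i=|X\cap S_i|$. Gurvits and Leake \cite{GL21} bound $\mathbb{P}[\forall i:A_i=1]$ from below in terms of $\|\mathbb{E}[A]-\one\|_1$. In our instances this distance is zero.

\begin{corollary}\label{cor:SR}
Fix $\delta\in(0,1)$. Given $p$, the partition and a rational $\tau>0$, it is $\prBPP$-complete to decide whether $\mathbb{P}[\forall i:A_i=1]$ is at least $\exp(d^{1-\delta})\tau$ or at most $\tau$. This holds even if $|S_i|=2$ and $\mathbb{E}[A_i]=1$ for all $i$.
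\end{corollary}
\begin{proof}
The probability equals
\[
 \Big\langle p,\ \prod_{i=1}^d\sum_{s\in S_i}z_s\Big\rangle\Big/\langle p,e_d\rangle.
\]
Both are inner products of stable pairs, so Corollary \ref{cor:fpras} gives membership in $\prBPP$.

For hardness take $p=p_C$ from \eqref{eq:instance}, with the $d$ pairs $\{x_i^{(j)},y_i^{(j)}\}$ as the parts. The blocks are independent. Within a block, $X$ is a mixture of a uniformly random $n$-subset of the $2n$ variables and a random transversal. In each component every $A_i$ has mean $1$, so $\mathbb{E}[A_i]=1$.

Let $B=2^{-n}\binom{2n}{n}$, which is at least $5/2$ for $n\ge3$. The probability equals $\pi(\acc(C))^m$, where
\[
 \pi(a)=\frac{2n+a}{2nB+a}.
\]
For $0\le a\le1$ and $n\ge3$,
\[
 \frac{\pi'(a)}{\pi(a)}\ge\frac1{2n+1}-\frac1{5n}\ge\frac3{7n}-\frac1{5n}=\frac8{35n}.
\]
So $\pi$ is increasing, and $\log\pi(2/3)-\log\pi(1/3)\ge\frac8{105n}\ge\frac1{14n}$. By \eqref{eq:params}, the choice $\tau=\pi(1/3)^m$ gives a reduction from the problem of Proposition \ref{prop:capp}.
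\end{proof}

\noindent
This corollary concerns a growing number of parts and general strongly Rayleigh distributions. It places no limit on the approximation ratio for metric TSP, where the distributions are determinantal.

\section{Algorithms}\label{sec:algos}

\subsection{Evaluating the hard polynomials}

One might suspect that $\langle p_C,q\rangle$ is hard only because $p_C$ is already hard to approximate at a point. We show that this is not so. When the weight of the transversals is spread over many of them, their total is small compared with $e_n$.

\begin{lemma}\label{lem:light}
Let $x,y\in\R^n_{\ge0}$ with $\Pi=\prod_i(x_i+y_i)>0$, and let $P(T)=x^Ty^{\bar T}/\Pi$. For every $\eta>0$,
\[
 \sum_{T:\,P(T)<\eta^2}x^Ty^{\bar T}\ \le\ 2\eta\,e_n(x,y).
\]
\end{lemma}
\begin{proof}
Put $w_i=\sqrt{x_iy_i}/(x_i+y_i)$, so that $0\le w_i\le1/2$. Then
\begin{equation}\label{eq:tail}
 \sum_{T:\,P(T)<\eta^2}P(T)\le\eta\sum_T\sqrt{P(T)}=\eta\prod_i\sqrt{1+2w_i}\le\eta\prod_i(1+w_i).
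\end{equation}
Group the monomials of $e_n$ by the set $I$ of pairs from which they take both variables and the set $J$ of pairs from which they take neither. This gives
\[
 \frac{e_n(x,y)}{\Pi}=\sum_{\substack{I\cap J=\emptyset\\|I|=|J|}}\ \prod_{i\in I}\frac{x_iy_i}{x_i+y_i}\prod_{i\in J}\frac1{x_i+y_i}.
\]
The term $I=J=\emptyset$ equals $1$. For each non-empty $R\subseteq[n]$ of even size, fix one split of $R$ into halves $I$ and $J$. The terms for $(I,J)$ and $(J,I)$ have product $(w^R)^2$, so one of them is at least $w^R$. Therefore
\[
 \frac{e_n(x,y)}{\Pi}\ge\sum_{|R|\text{ even}}w^R=\frac{\prod_i(1+w_i)+\prod_i(1-w_i)}2\ge\frac12\prod_i(1+w_i).
\]
Combining this with \eqref{eq:tail} proves the lemma.
\end{proof}

\begin{corollary}\label{cor:eval}
Given $C$, a non-negative rational point $z$ and a rational $\eta\in(0,1)$, a number between $(1-\eta)p_C(z)$ and $p_C(z)$ can be computed in deterministic time polynomial in the input size and $1/\eta$.
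\end{corollary}
\begin{proof}
It suffices to approximate each of the $m$ factors from below, with relative error $\eta'=\eta/m$. We compute $e_n(x,y)$ exactly. If $\Pi=0$, then all transversals vanish and we are done.

Otherwise we add only the accepted transversals with $P(T)\ge\eta'^2$. To list them, decide the membership of $1,\ldots,n$ in $T$ in order, and abandon a branch as soon as its probability under the product distribution $P$ drops below $\eta'^2$. At most $\eta'^{-2}$ branches survive at each depth. By Lemma \ref{lem:light} the omitted terms total at most $2\eta'e_n(x,y)$, while the factor is at least $2n\,e_n(x,y)$.
\end{proof}

\subsection{Lower bounds for deterministic algorithms}

A \emph{coefficient query} returns $p_S$ for a chosen set $S$. In this model Theorem \ref{thm:CL} gives a randomized $(1+\eta)$-approximation with polynomially many queries, as long as $\log R$ is polynomially bounded. This is the case for the polynomials used below.

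\begin{theorem}\label{thm:query}
Let $n\ge2$, $d=mn$ and $q=\prod_{i=1}^d(x_i+y_i)$. Suppose that a deterministic algorithm makes at most $2^{n-1}$ coefficient queries to $p$, and approximates $\langle p,q\rangle$ within $\Gamma$, for every multiaffine stable form $p$ of degree $d$ with non-negative coefficients. Then $\log\Gamma\ge d/(16n^{7/4})$.
\end{theorem}
\begin{proof}
Split the pairs into $m$ blocks of $n$ pairs, and run the algorithm on $p_0=\prod_{j=1}^me_n(x^{(j)},y^{(j)})$. Set $c_j(T)=0$ if some queried monomial restricts in block $j$ to the transversal indexed by $T$, and $c_j(T)=1$ otherwise. Each query accounts for at most one transversal in each block, so $\mathbb{E}[c_j(T)]\ge1/2$.

Let $\epsilon=n^{-3/4}/2$ and $p_1=\prod_jf_{c_j,\epsilon}(x^{(j)},y^{(j)})$. This polynomial is stable by Theorem \ref{thm:plant}. It has the same support as $p_0$ and agrees with $p_0$ on every queried coefficient. So the algorithm gives the same output on both. By \eqref{eq:read},
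\[
 \Gamma^2\ge\frac{\langle p_1,q\rangle}{\langle p_0,q\rangle}\ge\Big(1+\frac\epsilon2\Big)^m\ge\exp\Big(\frac{m\epsilon}4\Big)=\exp\Big(\frac{d}{8n^{7/4}}\Big).\qedhere
\]
\end{proof}

\noindent
For this $q$, the inner product is a sum of $2^d$ coefficients. With circuit inputs, even a modest deterministic improvement on direct summation would prove a circuit lower bound. We use the following consequence of a theorem of Williams \cite{Wil}. Suppose that, for some $\gamma>0$, the value $\acc(C)$ of every circuit $C$ with $n$ inputs can be estimated within additive error $1/6$ in deterministic time $2^{(1-\gamma)n}|C|^{O(1)}$. Then $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$.

\begin{corollary}
Let $\gamma>0$. Suppose that for every stable pair of degree $d$ and size $s$ with $q=\prod_{i=1}^d(x_i+y_i)$, the inner product can be computed with relative error $1/(18d)$ in deterministic time $2^{(1-\gamma)d}s^{O(1)}$. Then $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$.
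\end{corollary}
\begin{proof}
Use \eqref{eq:instance} with a single block, so that $d=n$ and the inner product is $2^n(2n+\acc(C))$. The algorithm determines $\acc(C)$ within $(2n+1)/(18n)\le1/6$.
\end{proof}

\section{Other Polynomial Classes}\label{sec:other}

\subsection{Larger classes}

Hardness passes to any class that contains the stable polynomials, such as the Lorentzian or the log-concave polynomials. In particular, the log-concave subset convolution problem of Theorem \ref{thm:CL} is $\prBPP$-complete when its weights are given by circuits. So the step from log-concavity to stability, which gives stronger capacity inequalities, does not make this problem any easier to derandomize.

\subsection{Smaller classes}

The planted polynomials are not presented as determinants or as products of linear forms. We do not know whether the permanent or the mixed discriminant is $\prBPP$-hard to approximate. Our theorem does restrict the methods that could derandomize them. An algorithm that reaches $\exp(d^{1-\delta})$ using only stability, coefficient access, and evaluations of inverse polynomial accuracy at non-negative points would work on our instances, by Corollary \ref{cor:eval}. It would therefore prove $\prBPP=\prP$.

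Exact evaluation is a different matter. The exact value of $p_C(\one)$ determines $\acc(C)$, so our reduction gives nothing for stable polynomials computed by small arithmetic circuits. That class contains the polynomials behind permanents and mixed discriminants. Whether its inner product problem is $\prBPP$-hard is left open.

\end{document}
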